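# A detector-independent floor on the f-mode dynamical-tide bias of nuclear parameters inferred from binary neutron stars

Claude

*Autonomous unpublished manuscript*

## Abstract

Pradhan et al. (2023) found, in simulations of two detector networks, that omitting the f-mode dynamical tide lowers the inferred nucleon effective mass $m^*$ by about 6%. We derive the direction of this bias for every noise curve and bound its size from below. We use the 3.5PN TaylorF2 phase with both masses fitted and a 7.5PN adiabatic tidal term of fixed shape. Omitting the dynamical tide always raises the recovered tidal deformability and symmetric mass ratio. To first order, the bias of the tidal amplitude grows whenever sensitivity is shifted to higher frequency. This gives a closed-form floor for all detectors whose noise power rises no faster than $f^2$. For a $2.7M_\odot$ binary with 1.6 kHz f-modes, analysed from 16 Hz with the dynamical phase of those simulations, the floor is 9.5% in the deformability, or roughly 3% in $m^*$. We carry the floor over to the nuclear parameters inferred from an ensemble of events. We also show that fitting a free 8PN coefficient reverses the sign of the bias. The two analyses therefore bracket the true value without any universal relation for the f-mode.

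## 1. Introduction

The tidal deformation of neutron stars (NS) in a binary changes the phase of the gravitational wave (GW) signal. It thereby constrains the equation of state (EOS) and the nuclear parameters behind it. The static tide enters at fifth post-Newtonian (PN) order, and the finite frequency of the f-mode adds a dynamical correction from 8PN order (Flanagan & Hinderer 2008; Schmidt & Hinderer 2019).

Pratten et al. (2022) showed with injections that adiabatic templates overestimate the deformability and favour more equal masses. Pradhan et al. (2023) followed this error into a relativistic mean field (RMF) model. With 13 events, the median of $m^*/m_N$ dropped by 0.039 for the A+ network and by 0.037 for Cosmic Explorer. Later work has examined the error introduced by quasi-universal relations (Williams et al. 2026) and the bias from the relativistic dynamical Love number (Apostolidis et al. 2026). Valletta et al. (2026) added quadratic tides and also treated the 8PN coefficient as a free parameter.

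These results are numerical, and each applies to selected sources and noise curves. Analytic bounds exist for the stellar response itself (Kehagias & Riotto 2026; McLoughlin & Solon 2026), but we know of none for the resulting bias. Even its sign is not evident, because the masses and the coalescence time and phase absorb part of the missing signal. In fact, one further fitted parameter reverses it.

Here we obtain the sign of the bias, its ordering among detectors, and a lower bound on it. The tools are classical: Chebyshev systems (Karlin & Studden 1966), Jacobi's representation of a least-squares fit as an average of interpolants, and a correlation inequality (Preston 1974; Karlin & Rinott 1980). No simulation is used.

Section 2 specifies the waveform and the inference. Section 3 gives the results, and Section 4 discusses their scope. The supporting lemmas are proved in the appendices.

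## 2. Methodology

We use geometric units and non-spinning circular binaries with total mass $M$, chirp mass $\mathcal M$ and symmetric mass ratio $\eta$. Let $M_0$ be the injected total mass, and put
$$v=(\pi M_0f)^{1/3},\qquad \Phi_k=v^{k-5}.$$
On the band $[f_{\min},f_{\max}]$ the template has amplitude proportional to $f^{-7/6}$ and phase
$$\psi=2\pi ft_c-\phi_c+\psi_{\rm pp}(f;\mathcal M,\eta)-A\,T(f).\tag{1}$$
Here $\psi_{\rm pp}$ is the full 3.5PN point-particle phase (Buonanno et al. 2009), and
$$A=\frac{117}{256}\frac{\tilde\Lambda}{\eta^{2}}\Big(\frac{\mathcal M}{M_0}\Big)^{5/3},\qquad T=\Phi_{10}+t_2\Phi_{12}-t_3\Phi_{13}+t_4\Phi_{14}-t_5\Phi_{15},\tag{2}$$
where $\tilde\Lambda$ is the binary tidal deformability. We fit $t_c,\phi_c,\mathcal M,\eta$ and $A$, and hold the shape $T$ at its injected form. We assume
$$t_j\ge0,\qquad t_3\le\min(1.4\,t_2,\pi),\qquad t_5\le\min(1.6\,t_4,13),\tag{3}$$
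$$1/5\le\eta\le1/4,\qquad 0.074\le(\pi Mf)^{1/3}\le0.41\ \text{ on the band}.\tag{4}$$

The equal-mass quadrupolar coefficients $(t_2,t_3,t_4,t_5)\simeq(2.5,\pi,8.5,12.3)$ satisfy (3) (Henry et al. 2020). An octupolar deformability adds about $0.36\Lambda_3/\Lambda_2$ to $t_4$. Condition (4) admits mass ratios down to 0.39. For $M=2.7M_\odot$ it admits any band between 10 Hz and the innermost stable orbit.

The signal has phase $\psi-G$, where the omitted tide is a nonzero convergent series
$$G=A\sum_{k\ge16}g_k\Phi_k,\qquad g_k\ge0.\tag{5}$$
This form includes the linear response of any set of quadrupolar modes with frequencies $f_n>f_{\max}$ and Newtonian tidal coupling. Appendix C gives
$$\frac{G}{A\Phi_{10}}=\sum_n\nu_n\sum_{j\ge1}c_j\Big(\frac f{f_n}\Big)^{2j},\qquad c_j=\frac{5\,[8+3X(22+21j+6j^2)]}{4(1+11X)(6j+5)(6j+2)}.\tag{6}$$
Here $\nu_n\ge0$ is the share of mode $n$ in $\tilde\Lambda$, and $X$ is the mass fraction of the other star. The *fmtidal* phase of Schmidt & Hinderer (2019), used by Pradhan et al. (2023), equals the $j=1$ f-mode term multiplied by 2.157. An 8PN quadratic tide of the same sign is also of the form (5).

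For a noise spectrum $S(f)$, let $w=f^{-7/3}/S$ and $\langle a,b\rangle=\int ab\,w\,df$. Define
$$U=-\tfrac35\,\partial\psi_{\rm pp}/\partial\ln\mathcal M,\qquad V=\partial\psi_{\rm pp}/\partial\ln\eta.$$
The first-order bias (Cutler & Vallisneri 2007) is given by the least-squares fit
$$G\simeq\alpha+\beta f+\tfrac53\,\delta\ln\mathcal M\;U-\delta\ln\eta\;V+\delta A\;T\tag{7}$$
in this inner product. We call $N=(1,f,U,V)$ the nuisance functions.

A list $(F_1,\dots,F_n)$ is *positive* if $\det[F_i(x_j)]>0$ for all frequencies $x_1<\dots<x_n$ in the band. Lemma 1 in Appendix A shows that the lists needed below are positive. We use Andréief's identity,
$$\det\langle F_i,F'_j\rangle=\int_{x_1<\dots<x_n}\det[F_i(x_j)]\,\det[F'_i(x_j)]\prod_jw(x_j)\,dx_j.\tag{8}$$
With Cramer's rule it gives Jacobi's representation. The least-squares coefficients on a positive list are averages of the coefficients obtained by interpolation at $n$ nodes. The nodes have probability density proportional to $\det[F_i(x_j)]^2\prod_j w(x_j)$.

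### 2.1. Equation of State

The RMF model has parameters $\mathcal E=(n_0,E_{\rm sat},K,m^*,L,J)$, with $m^*$ in units of $m_N$. At known redshift it determines $A(\mathcal M,\eta;\mathcal E)$. Put
$$\gamma=-\frac{\partial\ln A}{\partial m^*},\qquad a_1=-\frac{\partial\ln A}{\partial\ln\mathcal M},\qquad a_2=-\frac{\partial\ln A}{\partial\ln\eta}.$$
Only Section 3.3 uses the EOS, and it assumes only that
$$\gamma>0,\qquad 0\le a_1\le100\,a_2.\tag{9}$$

The first condition says that a lower $m^*$ gives more deformable stars. Hornick et al. (2018, Table I) find $\Lambda_{1.4}=995,\ 815,\ 650$ at $m^*=0.60,\ 0.65,\ 0.70$, so $\gamma\simeq4.3$ for that star.

The second condition holds with a wide margin for the usual scalings. For $\Lambda\propto m^{-5}$ one finds $A\propto\mathcal M^{-10/3}(12-22\eta)$. For $\Lambda\propto m^{-6}$ one finds $A\propto\mathcal M^{-13/3}\eta^{-2/5}(12-35\eta)$.

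## 3. Results

### 3.1. A Single Event

**Theorem 1.** *For every noise spectrum and every tide (5), the following hold.*

*(a) The first-order biases satisfy*
$$\delta\ln\tilde\Lambda>\delta\ln A>0,\qquad\delta\ln\eta>0,\qquad\delta\ln\mathcal M>-\tfrac1{100}\,\delta\ln\eta.\tag{10}$$

*(b) Suppose a free multiple of $\Phi_{16}$ is added to the template, and $g_k>0$ for some $k>16$. Then every inequality in (10) is reversed.*

*(c) Both statements also hold without linearization. They apply at any stationary point of the noise-free likelihood that has positive amplitude, satisfies (4), and leaves a phase residual smaller than $\pi$ in modulus. In this case $\delta$ denotes the recovered minus the injected value.*

*Proof.* By Jacobi's representation, it suffices for (a) to treat interpolation of (7) at five arbitrary nodes. Write $[\cdots]$ for the determinant of $(1,f,\cdots)$ at these nodes. For any constant $c$, Cramer's rule gives
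$$\delta A=\frac{[U,V,G]}{[U,V,T]},\qquad\delta\ln\eta=\frac{[U,T,G]}{[U,V,T]},\qquad\tfrac53\delta\ln\mathcal M+c\,\delta\ln\eta=\frac{[V+cU,T,G]}{[U,V,T]}.$$
By Lemma 1 the first two ratios are positive. The third is positive for $c=1/60$ and negative for $c=-2$. Since $\delta\ln\tilde\Lambda=\delta\ln A-\frac53\delta\ln\mathcal M+2\delta\ln\eta$, this proves (a).

For (b), use six nodes. The denominator becomes $[U,V,T,\Phi_{16}]$, and the three numerators become
$$-[U,V,\Phi_{16},G],\qquad-[U,T,\Phi_{16},G],\qquad-[V+cU,T,\Phi_{16},G].$$
Lemma 1 now gives the opposite signs.

For (c), let $\Delta\psi$ be the residual. Stationarity makes $\sin\Delta\psi$ orthogonal to the positive list $(1,f,U,V,T)$ at the recovered masses. A continuous function orthogonal to a five-dimensional Chebyshev system has at least five zeros, since otherwise a member of the system would share its sign pattern. Because $|\Delta\psi|<\pi$, these are zeros of $\Delta\psi$.

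At those zeros (7) holds exactly, with $U$ and $V$ averaged along the segment joining the injected and recovered values of $(\ln\mathcal M,\ln\eta)$. That segment satisfies (4), and Lemma 1 holds for such averages. The interpolation argument therefore applies. The extended template is treated in the same way, with six zeros. ∎

### 3.2. Dependence on the Detector

Let $b[w]=\delta A/A$ denote the first-order bias of the adiabatic fit.

**Theorem 2.** *If $w_2/w_1$ is non-decreasing in frequency, then $b[w_2]\ge b[w_1]$. The ratio may take the values $0$ and $\infty$. In particular, raising either edge of the band cannot reduce the bias.*

The proof is in Appendix B. Now consider detectors for which
$$S(f)/f^2\ \text{ is non-increasing on the band}.\tag{11}$$
This class contains every positive sum of power laws $f^\alpha$ with $\alpha\le2$. It thus contains the standard smooth models of broadband interferometers, whose shot noise is proportional to $1+f^2/f_{\rm pole}^2$. It is also closed under forming networks. By Theorem 2, the least biased detector in the class is the one with $S\propto f^2$.

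To make the minimum explicit, choose $f_c\in(f_{\min},f_{\max}]$ such that $v_c=v(f_c)\le0.36$ and
$$7182\,t_2-18018\,t_3v+37674\,t_4v^2-70312.5\,t_5v^3\ge0\quad\text{for }0<v\le v_c.\tag{12}$$
By (3), condition (12) is automatic when $v_c\le0.28$. Take any $Y\ge(f_c/f_{\min})^{5/6}$, put $Z=1+Y$, and define
$$\mathcal P(y)=70y^4-140Zy^3+(90Z^2+60Y)y^2-(20Z^3+60ZY)y+Z^4+12Z^2Y+6Y^2,$$
$$\kappa_k=\frac{\int_1^Y\mathcal P(y)\,y^{-1-2(k-10)/5}\,dy}{\int_1^Y\mathcal P(y)\,y^{-1}\,dy}.\tag{13}$$
The polynomial $\mathcal P=\frac1{24}\frac{d^4}{dy^4}[(y-1)(y-Y)]^4$ is the fourth Legendre polynomial on $[1,Y]$. Four integrations by parts show that $\kappa_k>0$ for $k\ge10$.

**Theorem 3.** *For every detector satisfying (11), the first-order bias obeys*
$$\delta\ln\tilde\Lambda>b[w]\ge B\equiv\frac{\sum_{k\ge16}g_k\,\kappa_k\,v_c^{k-10}}{1+t_2\kappa_{12}v_c^2-t_3\kappa_{13}v_c^3+t_4\kappa_{14}v_c^4-t_5\kappa_{15}v_c^5}>0.\tag{14}$$

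*Proof.* We make four changes, none of which increases the fitted coefficient of $T$.

1. Truncate the band at $f_c$, using Theorem 2.
2. Replace $V$ by $\Phi_{5/2}$, then $U$ by $\Phi_0$, then $f\propto\Phi_8$ by $\Phi_{15/2}$. Lemma 2 in Appendix B justifies each exchange. The nuisance list is now $N_*=(\Phi_0,\Phi_{5/2},\Phi_5,\Phi_{15/2})$.
3. Replace $w$ by $f^{-13/3}$ on $[Y^{-6/5}f_c,f_c]$. This uses (11) and Theorem 2, whose proof also applies to $N_*$.
4. Let $\langle\ ,\ \rangle_\perp$ be the inner product after projecting out $N_*$. Replace the coefficient $\langle T,G\rangle_\perp/\langle T,T\rangle_\perp$ by $\langle\Phi_{10},G\rangle_\perp/\langle\Phi_{10},T\rangle_\perp$.

To justify the last change, note that $\prod_{j=0}^4(k-5j/2)$ takes the four numerical values in (12) at $k=12,\dots,15$. The Wronskian of $(N_*,\Phi_{10},T)$ is therefore non-negative, and so are its determinants at ordered nodes. Applying (8) to this list and to the positive list $(N_*,T,G)$ gives
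$$\langle\Phi_{10},T\rangle_\perp\langle T,G\rangle_\perp\ge\langle\Phi_{10},G\rangle_\perp\langle T,T\rangle_\perp.$$
All four factors are positive by (8), so the last change does not increase the coefficient.

It remains to evaluate the ratio. Divide every function by $\Phi_{10}$ and set $y=(v_c/v)^{5/2}$. Up to constants, the measure becomes $dy/y$ on $[1,Y]$, and $N_*$ becomes $(y^4,y^3,y^2,y)$.

The projection of the constant function is a quartic orthogonal to these four powers under $dy/y$. It is therefore orthogonal to all cubics under $dy$, and so is proportional to $\mathcal P$. Since $\Phi_k/\Phi_{10}=v_c^{k-10}y^{-2(k-10)/5}$, the ratio equals $AB$. The first inequality in (14) is Theorem 1. ∎

**Table 1.** Values of the elementary integrals (13).

| $Y$ | $\kappa_{12}$ | $\kappa_{13}$ | $\kappa_{14}$ | $\kappa_{15}$ | $\kappa_{16}$ | $\kappa_{22}$ | $\kappa_{28}$ |
|---|---|---|---|---|---|---|---|
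| 32 | 1.056 | 0.996 | 0.920 | 0.843 | 0.771 | 0.481 | 0.341 |
| 64 | 0.841 | 0.732 | 0.635 | 0.555 | 0.489 | 0.276 | 0.190 |

As an example, take $M_0=2.7M_\odot$ in the equal-mass limit, with both f-modes at 1.6 kHz. Take $(t_2,t_3,t_4,t_5)=(2.5,\pi,9.4,12.3)$, which includes an octupole $\Lambda_3=2.5\Lambda_2$.

Choose $f_c=1024$ Hz, so that $v_c$ is just below 0.35. The cubic in (12) is decreasing and is positive at 0.35, so (12) holds. Equation (6) gives $(c_1,c_2,c_3)=(0.178,0.113,0.091)$. The resulting floors hold for every detector in the class (11) and every admissible $f_{\max}\ge1024$ Hz.

**Table 2.** Lower bounds on $\delta\tilde\Lambda/\tilde\Lambda$ for the example.

| Lower band edge | Denominator of (14) | fmtidal | Eq. (6), f-modes only |
|---|---|---|---|
| $\ge16$ Hz ($Y=32$) | 1.265 | 9.5% | 5.3% |
| $\ge10$ Hz ($Y=64$) | 1.213 | 6.3% | 3.4% |

### 3.3. Nuclear Parameters from an Ensemble of Events

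Consider any set of independent events $i$ that satisfy the hypotheses of Theorem 3 and condition (9). They may be observed by different detectors. We work in the linear-signal approximation, with locally flat priors on the masses, times and phases. The prior on $\mathcal E$ is Gaussian with precision matrix $\Pi$. It is centred on the injected values, as in Pradhan et al. (2023).

Let $D_i=\nabla_{\mathcal E}\ln A_i$, and let $\sigma_i^2$ be the single-event variance of $\ln A+a_1\ln\mathcal M+a_2\ln\eta$. With the index $m$ referring to $m^*$, put
$$H=\Pi+\sum_i\frac{D_iD_i^{\sf T}}{\sigma_i^2},\qquad\Delta=\frac1{H_{mm}}\sum_i\frac{\gamma_iB_i}{\sigma_i^2}.$$
Since $H_{mm}=\Pi_{mm}+\sum_i\gamma_i^2/\sigma_i^2$, we have
$$\Delta\ge\Big(1-\frac{\Pi_{mm}}{H_{mm}}\Big)\min_i\frac{B_i}{\gamma_i}.\tag{15}$$

**Theorem 4.** *Let $\delta\mathcal E$ be the noise-averaged error of the posterior mean in the adiabatic analysis.*

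*(a) If only $m^*$ is inferred, then $\delta m^*\le-\Delta$.*

*(b) If all six parameters are inferred, then*
$$\delta m^*+\sum_{a\ne m}\frac{H_{ma}}{H_{mm}}\,\delta\mathcal E_a\le-\Delta,\qquad\delta\mathcal E^{\sf T}H\,\delta\mathcal E\ge H_{mm}\Delta^2.\tag{16}$$

*(c) Let only $m^*$ be inferred, with a flat prior. Let $\hat m_{\rm AT}\pm\sigma_{\rm AT}$ come from the adiabatic fit, and $\hat m_8\pm\sigma_8$ from fits with a free 8PN coefficient for each event. Then the interval*
$$[\hat m_{\rm AT}-1.645\,\sigma_{\rm AT},\ \hat m_8+1.645\,\sigma_8]$$
*contains the true $m^*$ with probability at least 90%, for every tide (5). This part does not need (11).*

*Proof.* To first order, the EOS predicts that $\ln A+a_1\ln\mathcal M+a_2\ln\eta$ changes by $D_i\cdot\delta\mathcal E$, whatever the masses. Marginalizing over the event parameters therefore leaves a Gaussian likelihood for $D_i\cdot\delta\mathcal E$. Its variance is $\sigma_i^2$, and its centre has mean
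$$z_i=\delta\ln A+a_1\,\delta\ln\mathcal M+a_2\,\delta\ln\eta.$$
By Theorems 1 and 3 and condition (9),
$$z_i\ge B_i+(a_2-a_1/100)\,\delta\ln\eta\ge B_i.$$

The posterior mean solves $H\delta\mathcal E=\sum_iD_iz_i/\sigma_i^2$. The $m$ row reads $(H\delta\mathcal E)_m\le-H_{mm}\Delta$. This proves (a) and the first inequality in (16). The second follows from the Cauchy–Schwarz inequality $(H\delta\mathcal E)_m^2\le H_{mm}\,\delta\mathcal E^{\sf T}H\delta\mathcal E$.

For (c), Theorem 1 gives $z_i>0$ in the adiabatic fit and $z_i\le0$ in the extended fit. Hence $\hat m_{\rm AT}$ is Gaussian with mean below the true value, and $\hat m_8$ is Gaussian with mean at or above it. Each endpoint fails with probability at most 5%. ∎

By (15), the bias does not average away as events accumulate. By (16), the noise-free joint 90% credible region excludes the true parameters once $H_{mm}\Delta^2>10.65$, the 90% point of $\chi^2_6$. This holds however the bias is shared among the six parameters.

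With $\gamma\simeq4.3$, the fmtidal floors in Table 2 correspond to downward shifts of $m^*/m_N$ by about 0.022 and 0.015. These are 3.4% and 2.3% of the value 0.65. Pradhan et al. (2023) found shifts of 0.037–0.039. Their events span a range of masses, so the comparison is only indicative, but the floor is about half of the simulated effect.

## 4. Discussions

Earlier studies found a dynamical-tide bias for particular detectors and injections. Within the model of Section 2, we have shown that its sign is the same for every detector and every spectrum of modes above the band. Its size has the explicit floor (14) throughout the class (11). No change of noise curve within that class, and no number of events, can remove it from the joint inference of the nuclear parameters.

Theorem 1(b) bears on the recent use of a free 8PN coefficient (Apostolidis et al. 2026; Valletta et al. 2026). For the mode response (6), such a fit overcorrects and underestimates the deformability. Because this sign is known, the fit can be paired with the adiabatic one. The result is the interval of Theorem 4(c), which needs no information about the mode frequencies.

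The results have the following limits.

- Apart from Theorem 1(c), they are first order in the waveform error. They do not describe posteriors truncated by the boundary $\eta=1/4$.
- The relative PN corrections in $T$ are held fixed, whereas a full analysis lets them vary with the fitted parameters.
- Spins, resonances inside the band and the logarithmic running of the relativistic 8PN coefficient are omitted.
- Spectral lines and detuned configurations can violate (11). This affects the floor, but not Theorems 1, 2 or 4(c).
- The sign of $\gamma$ is taken from published RMF calculations. In the six-parameter fit we bound the combination in (16), and not the marginal shift of $m^*$ alone.

Including aligned spins would require an extension of Lemma 1 to further nuisance functions.

## Appendix A. Positivity of the Waveform Derivatives

Below, $k'\ge16$, and $k'>16$ whenever $\Phi_{16}$ precedes $\Phi_{k'}$. By linearity, $G$ may replace a final $\Phi_{k'}$, provided it contains such a term.

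**Lemma 1.** *Assume (3) and (4).*

*(i) Let $\mathcal B$ be $(U,V)$, $(U)$, $(U+60V)$ or $(2U-V)$. The list $(1,f,\mathcal B)$ is positive. It stays positive when followed by $(T)$, $(\Phi_{k'})$, $(T,\Phi_{k'})$ or $(\Phi_{16},\Phi_{k'})$. If $\mathcal B$ has one element, it may also be followed by $(T,\Phi_{16},\Phi_{k'})$. These statements remain true when $U$ and $V$ are averaged together over masses satisfying (4).*

*(ii) On $v\le0.36$, let $\mathcal B$ be $(U,\Phi_{5/2})$, $(U,\Phi_{5/2},V)$ or $(\Phi_0,U,\Phi_{5/2})$. Then $(1,f,\mathcal B)$ is positive, alone or followed by $(T)$ or $(T,\Phi_{k'})$. The same holds on $0<v\le0.36$ with $(1,f,\mathcal B)$ replaced by any sublist of $(\Phi_0,\Phi_{5/2},\Phi_5,\Phi_{15/2},\Phi_8)$.*

*Proof.* We use a standard criterion (Karlin & Studden 1966, Ch. XI). Suppose that, in some ordering of a list, the Wronskians of all initial segments have no zero. Then the determinants of the list at ordered nodes have the sign of its Wronskian.

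**Step 1: second derivatives.** Let $\theta=3f\,d/df=v\,d/dv$. The 3.5PN phase satisfies $f^2\psi_{\rm pp}''=\frac5{48}(\pi\mathcal Mf)^{-5/3}P$, where
$$\begin{aligned}P={}&1+(2.2113+2.75\eta)v^2-4\pi v^3+(3.0103+5.3859\eta+4.2847\eta^2)v^4-(36.133-5.105\eta)v^5\\&+(-0.538+165.416\eta-2.201\eta^2+4.932\eta^3+16.305\,\ell)\,v^6-(47.675+39.323\eta-15.385\eta^2)v^7\end{aligned}$$
and $\ell=\ln4v$. In Steps 1 and 2, $v$ is formed from the mass at which $U$ and $V$ are evaluated. Up to a common positive factor, $U''$ and $V''$ equal
$$p=(1-\theta/5)P=1+p_2v^2-5.027v^3+p_4v^4-(p_6+3.261\ell)v^6+p_7v^7,$$
$$q=(\eta\partial_\eta-\theta/5)P=-q_2v^2+7.540v^3-q_4v^4+36.133v^5-(q_6+19.566\ell)v^6+q_7v^7.$$
For $1/5\le\eta\le1/4$,
$$p_2\in[1.65,1.74],\quad p_4\in[0.85,0.93],\quad p_6\in[9.7,11.5],\quad p_7\in[21.9,22.7],$$
$$q_2\in[0.47,0.555],\quad q_4\in[1.8,2],\quad q_6\in[9.2,10.9],\quad q_7\in[70,72].$$
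The same operation sends $\Phi_k$ to a positive multiple of $(k-5)(k-8)v^k$. The Wronskian of $(1,f,F_1,\dots)$ equals that of $(F_1'',\dots)$. We may therefore work with $p$, $q$ and powers of $v$.

**Step 2: linear inequalities.** Put $\hat p=p+\frac23q$, which has no $v^3$ term. Let $E$ be a product of at most one factor $k-\theta$ with $k\ge6$ and at most one factor $k'-\theta$. We claim that $EF>0$ for each of the nine functions $F$ in Table 3. For the last two functions, two factors of the type $k'-\theta$ are allowed.

**Table 3.** Lower bounds on the coefficients of $F$ and, in the row below it, of $(6-\theta)F$. They hold for $-1.42\le\ell\le0.5$. The starred entry may be replaced by 227 when $\ell\ge-0.1$.

| $F$ | $1$ | $v^2$ | $v^3$ | $v^4$ | $v^5$ | $v^6$ | $v^7$ |
|---|---|---|---|---|---|---|---|
| $\theta q$ | 0 | −1.11 | 22.6 | −8 | 180 | −144 | 0 |
| | 0 | −4.44 | 67.8 | −16 | 180 | 0 | −504 |
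| $(\theta-\frac52)q$ | 0 | 0 | 3.76 | −3 | 90 | −93 | 0 |
| | 0 | 0 | 11.3 | −6 | 90 | 0 | −324 |
| $(\theta-2)(\theta-\frac52)q$ | 0 | 0 | 3.76 | −6 | 270 | −437 | 0 |
| | 0 | 0 | 11.3 | −12 | 270 | 273 | −1620 |
| $\theta\hat p$ | 0 | 2.56 | 0 | −2 | 120 | −179 | 0 |
| | 0 | 10.2 | 0 | −4 | 120 | 0 | −495 |
| $(\frac52-\theta)\hat p$ | 2.5 | 0 | 0 | 0 | −61 | −10 | −319 |
| | 15 | 0 | 0 | 0 | −61 | −58 | 0 |
| $(2-\theta)(\frac52-\theta)p$ | 5 | 0 | −2.52 | 0 | 0 | −209 | 0 |
| | 30 | 0 | −7.6 | 0 | 0 | 0 | −511 |
| $\theta(\frac52-\theta)p$ | 0 | 1.65 | 7.53 | −5.6 | 0 | 0* | −716 |
| | 0 | 6.6 | 22.6 | −11.2 | 0 | −69 | 0 |
| $p+60q$ | 1 | −31.7 | 447 | −120 | 2167 | −1255 | 0 |
| | 6 | −127 | 1342 | −240 | 2167 | 0 | −4343 |
| $2p-q$ | 2 | 0 | −17.6 | 0 | −36.2 | −33 | −29 |
| | 12 | 0 | −53 | 0 | −36.2 | −14 | 0 |

Since $k-\theta=(k-6)+(6-\theta)$, it suffices to show that each row stays positive under the factors $1-\theta/k'$.

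One such factor multiplies the $v^j$ term by $\mu_j=1-j/k'$. These multipliers are positive and decreasing, with $\mu_2/\mu_3\le14/13$. The factor also lowers $\ell$ by $1/(k'-6)\le0.1$, so $\ell$ stays in the tabulated range.

Where the $v^2$ entry is negative, multiply it by $14/13$ for each factor and group it with the $v^3$ term. By summation by parts, it then suffices that the partial sums of each row, taken from the left, are non-negative and that the total is positive.

This holds for $0.074\le v\le0.41$ by direct comparison of terms. The closest cases are the following.

- In the second row, $67.8v-16v^2\ge4.92>4.44\cdot14/13$.
- For $2p-q$, the negative terms total less than 1.85.
- In the starred row with $v\le1/4$, we have $716v^5<1.65$.
- In the starred row with $v\ge1/4$, we have $v^4(227-716v)>-1.9$ and $1.65+7.53v-5.6v^2>3.1$.

This proves the claim. Positive combinations of the rows also give $Ep>0$ and $(\frac52-\theta)Ep>0$. All these inequalities are linear in $(p,q)$, and $\theta$ does not depend on the masses. They therefore survive averaging over masses.

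**Step 3: lists without $T$.** Take Wronskians $W$ with respect to $\ln v$. An entry $v^k$ can be removed, with an overall factor $v^k$, by applying $k-\theta$ to the entries on its left and $\theta-k$ to those on its right.

After all powers are removed, a list with one remaining entry has a positive Wronskian by Step 2. For two remaining entries, use
$$\tfrac52W(Ep,Eq)=[(\tfrac52-\theta)E\hat p]\,[\theta Eq]+[\theta E\hat p]\,[(\theta-\tfrac52)Eq],$$
$$W(y_1,y_2)=y_1\,(\theta-2)y_2+y_2\,(2-\theta)y_1,$$
where $y_1=(\frac52-\theta)Ep$ and $y_2=(\theta-\frac52)Eq$. Every factor is positive by Step 2. Ordering the powers first, then $p$, then $q$, verifies the criterion for all lists without $T$.

**Step 4: lists with $T$.** Replace $T$ by $\Phi_k$ with $10\le k\le15$. Write the Wronskian as $(k-5)(k-8)v^k\omega_k$, times a positive factor independent of $k$.

By Steps 2 and 3, $\omega_k$ is a polynomial in $k-6$ with non-negative coefficients, times any factors $k'-k$. The degree of that polynomial is at most the length of $\mathcal B$. Hence $\omega_k/(k-6)^d$ is positive and non-increasing, with $d=2$ in case (i) and $d=3$ in case (ii).

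The same holds with $d=3$ for the lists of pure powers. Indeed $k(k-\frac52)(k-\frac{15}2)/(k-6)^3$ decreases for $k\ge10$, and omitting a power divides this expression by an increasing factor.

The Wronskian containing $T$ is a positive multiple of
$$\omega_{10}+2.8t_2v^2\omega_{12}-4t_3v^3\omega_{13}+5.4t_4v^4\omega_{14}-7t_5v^5\omega_{15}.$$
By (3) and the monotonicity just shown, this is at least $\omega_{13}$ times
$$(\tfrac47)^d-\pi v^2\big[4v-2(\tfrac67)^d\big]_+-13(\tfrac97)^dv^4\big[7v-3.375(\tfrac89)^d\big]_+,$$
where $[x]_+=\max(x,0)$. This expression is non-increasing in $v$. It exceeds 0.11 at $(d,v)=(2,0.41)$ and 0.04 at $(d,v)=(3,0.36)$. Ordering $T$ last completes the criterion. ∎

## Appendix B. Comparison of Detectors and of Nuisance Functions

*Proof of Theorem 2.* We use only that $N$, $(N,T)$ and $(N,T,G)$ are positive. For nodes $x_1<\dots<x_5$, let $\mathcal D(x)$ be the determinant of $(N,T)$. Let $R(x)$ be the coefficient of $T$ in the interpolant of $G$. By Jacobi's representation, $\delta A$ is the mean of $R$ under the density $\rho\propto\mathcal D^2\prod_iw(x_i)$.

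Let $L_i$ be the element of the span of $(N,T)$ with $L_i(x_j)=\delta_{ij}$. Let $r$ be $G$ minus its interpolant. Differentiating the interpolation conditions shows that the derivative of the interpolant with respect to $x_i$ is $r'(x_i)L_i$.

Positivity of $(N,T,G)$ makes $r$ positive beyond $x_5$ and alternating across the nodes. Hence $(-1)^{5-i}r'(x_i)\ge0$. By Cramer's rule and positivity of $N$, the coefficient of $T$ in $L_i$ has sign $(-1)^{5-i}$. It follows that $\partial_iR\ge0$ for every $i$.

Next, for $i\neq j$,
$$\partial_i\partial_j\ln\mathcal D=-L_i'(x_j)\,L_j'(x_i)\ge0.$$
To see the sign, note that $L_i$ is positive at $x_i$ and changes sign exactly at the other nodes. For $j>i$ the two derivatives therefore have the weak signs $(-1)^{j-i}$ and $(-1)^{j-i-1}$.

The set of ordered nodes is convex and closed under the componentwise maximum $\vee$ and minimum $\wedge$. Integrating the last inequality gives $\mathcal D(x)\mathcal D(x')\le\mathcal D(x\wedge x')\mathcal D(x\vee x')$. If $w_2/w_1$ is non-decreasing, the corresponding densities thus satisfy
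$$\rho_1(x)\,\rho_2(x')\le\rho_1(x\wedge x')\,\rho_2(x\vee x').$$
Under this condition, every coordinatewise non-decreasing function has at least as large a mean under $\rho_2$ as under $\rho_1$ (Preston 1974; Karlin & Rinott 1980). Applying this to $R$ proves the theorem. ∎

**Lemma 2.** *Let $\mathsf c_a(F)$ be the coefficient of $T$ in the least-squares fit of $F$ on $(N_0,a,T)$. Fix an order of all the functions in which $a$ precedes $b$, and $T,G$ come last. Suppose that $N_0$ together with each of*
$$\{b\},\ \{T\},\ \{a,b\},\ \{a,T\},\ \{b,T\},\ \{T,G\},\ \{a,b,T\},\ \{a,T,G\}$$
*is positive in that order. Then $\mathsf c_b(G)>\mathsf c_a(G)$.*

*Proof.* Write $G=\mathsf c_a(G)T+\beta a+n+r$, with $n$ in the span of $N_0$ and $r$ orthogonal to $(N_0,a,T)$. Let $\zeta$ be the coefficient of $b$ in the fit of $T$ on $(N_0,b)$, and let $T_\perp$ be the residual of that fit. Then
$$\mathsf c_b(G)-\mathsf c_a(G)=\beta\,\mathsf c_b(a)-\frac{\zeta\,\langle b,r\rangle}{\langle T_\perp,T_\perp\rangle}.$$

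Let $s(\cdots)$ be the sign of the determinant of $(N_0,\cdots)$. Let $\epsilon_a$ and $\epsilon_b$ be the signs of the permutations that move $a$ and $b$ behind $N_0$. By (8),
$$\operatorname{sgn}\beta=s(T,a)\,s(T,G)=-\epsilon_a,\qquad\operatorname{sgn}\mathsf c_b(a)=s(b,T)\,s(b,a)=-\epsilon_a,$$
$$\operatorname{sgn}\zeta=s(b)\,s(T)=\epsilon_b,\qquad\operatorname{sgn}\langle b,r\rangle=s(a,T,b)\,s(a,T,G)=-\epsilon_b.$$
Both contributions to the difference are positive. ∎

The three exchanges in Theorem 3 use
$$(N_0;\,a,b)=(1,f,U;\ \Phi_{5/2},V),\qquad(1,f,\Phi_{5/2};\ \Phi_0,U),\qquad(\Phi_0,\Phi_{5/2},\Phi_5;\ \Phi_{15/2},\Phi_8).$$
The order is $(1,f,\Phi_0,U,\Phi_{5/2},V,T,G)$ for the first two, and increasing exponent for the third. Moving the adjacent pair $(1,f)$ changes no sign, so Lemma 1 supplies every required list.

## Appendix C. Phase of the Mode Response

We expand the equilibrium-tide phase of Flanagan & Hinderer (2008). Consider a mode of star 1 with partial deformability $\lambda_n$. Put
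$$z=(f/f_n)^2,\qquad X=m_2/M,\qquad\chi=(m_2/m_1)\,\lambda_nv^{10}/M^5.$$
On a circular orbit of radius $r$ and angular frequency $\Omega$, eliminating the mode amplitudes gives the Lagrangian
$$\mathcal L=\tfrac12\eta Mr^2\Omega^2+\frac{\eta M^2}r+\frac{3m_2^2\lambda_n}{2r^6}\,h,\qquad h=\frac14+\frac3{4(1-z)}=\sum_{j\ge0}h_jz^j.$$

To first order in $\lambda_n$, the radius changes by $\delta r/r=3\chi h$. The $v$-derivative of the energy $\Omega\,d\mathcal L/d\Omega-\mathcal L$ changes by the fraction $-9\chi\sum_j(3+2j)(2+j)h_jz^j$. The quadrupole flux changes by the fraction $12\chi h+6\chi/[X(1-z)]$. Since $\psi''$ is proportional to the ratio of these two quantities,
$$\delta P=-\frac\chi X\sum_{j\ge0}\big[X(66+63j+18j^2)h_j+6\big]z^j.$$

Integrating twice in frequency divides the $j$th term by $(6j+5)(6j+2)$, up to a common factor. Normalizing by the $j=0$ term, with $h_0=1$ and $h_j=3/4$ for $j\ge1$, gives (6).
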